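# JORDAN PAIRS AND THE QUANTUM YANG-BAXTER EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** A triple product which is symmetric or antisymmetric in its outer arguments and has an invariant pairing is encoded by an operator $\Omega$ on $V\otimes V$. We prove that $(\theta+\Omega)(\theta-\Omega)^{-1}$ solves the quantum Yang-Baxter equation if and only if the product is that of a Jordan or anti-Jordan pair. Neither simplicity nor any further identity is required. The proof rests on a necessary and sufficient condition for the Cayley transform of a braid generator to solve the Yang-Baxter equation. We also obtain quantizations of Jordan pairs, with trigonometric $R$-matrices, and determine which multicomponent gases with contact interaction admit a Bethe Ansatz.

## 1. INTRODUCTION

Jordan structures and integrable models are known to be related. Iordanescu and Truini [1] presented two instances: Okubo's solutions of the quantum Yang-Baxter equation (QYBE) built from certain Jordan triple systems [2], and Svinolupov's correspondence between Jordan pairs and classical integrable Schrödinger systems [3]. They also proposed the problem of quantizing Jordan pairs.

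The main purpose of this paper is to show that the Jordan identity is *equivalent* to the QYBE for one explicit $R$-matrix (Proposition 4.1). Proposition 4.1 of [1] needs two additional identities to produce a solution. We need neither of them, and we prove the converse.

The tool is a result on arbitrary braidings $\sigma$. The operator $(\sigma-\lambda)(1-\lambda\sigma)^{-1}$ solves the Yang-Baxter equation exactly when $\sigma$ obeys one further relation, which we call the quantum Jordan identity (Proposition 3.1). It leads to a quantization of Jordan pairs (Propositions 4.2 and 4.3) and to a quantum counterpart of Svinolupov's theorem (Proposition 4.4).

For Jordan pairs the reader may consult Loos [4], and for their applications the survey [5].

## 2. EARLIER WORK AND THE BASIC NOTIONS

Okubo's result, as recorded in [1] and again in [5], concerns a Jordan or anti-Jordan triple system with an invariant form. It assumes two more identities, labelled (iii) and (iv) in [1], with relations among their five constants.

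For the *simple* Jordan pairs, rational $R$-matrices on the underlying spaces are known case by case (see [6,7,8]). Isaev and Krivonos [9] wrote the known $R$-matrices of defining representations of simple Lie algebras as rational functions of the split Casimir operator. We claim no novelty for these matrices. To our knowledge the equivalence with the Jordan identity, and the result for arbitrary non-semisimple pairs, are new.

Yang-Baxterization goes back to Jones [10]. The Cayley transform is known to perform it for the Hecke and Birman-Murakami-Wenzl algebras [11]. Crampé, Frappat, Ragoucy and Vanicat [12,13] found algebras adapted to other fractional linear formulas, and [13] asks which quotients of the braid algebra can be Baxterized. We settle this question for the Cayley transform. A recent criterion of Sanatani, Shiraishi and Ishii [14] addresses a different question, namely whether a given Hamiltonian comes from some $R$-matrix.

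*Conventions and notations.* Vector spaces are complex and finite-dimensional, $P$ is the flip of $V\otimes V$, and $\delta=\pm1$.

*Definition 2.1.* A *$\delta$-Jordan pair* is a pair of spaces $(V^+,V^-)$ with trilinear products $V^\pm\times V^\mp\times V^\pm\to V^\pm$ such that
$$zyx=\delta\,xyz,\tag{2.1}$$
$$uv(xyz)=(uvx)yz-\delta\,x(vuy)z+xy(uvz).\tag{2.2}$$
It is *metric* if it carries a nondegenerate pairing of $V^+$ with $V^-$ such that
$$\langle xyz|w\rangle=\delta\langle z|yxw\rangle\qquad(x,z\in V^+,\ y,w\in V^-).\tag{2.3}$$

For $\delta=1$ these are Jordan pairs, and for $\delta=-1$ anti-Jordan pairs [15]. Okubo's systems are metric pairs with $V^+=V^-$.

Let $d(u,v)$ act on $V^+$ by $z\mapsto uvz$ and on $V^-$ by $w\mapsto-\delta\,vuw$. By (2.2) these operators span a Lie algebra $\mathfrak d$, and $d:V^+\otimes V^-\to\mathfrak d$ is $\mathfrak d$-equivariant.

Given a nondegenerate pairing, put $V=V^+$, identify $V^-$ with $V^*$, and define $\Omega\in\mathrm{End}(V\otimes V)$ by
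$$\langle\Omega(x\otimes z)|y\otimes w\rangle=\langle xyz|w\rangle.\tag{2.4}$$
The next lemma is a form of Faulkner's construction [16].

*Lemma 2.1.* Formula (2.4) is a bijection between pairs of products obeying (2.1) and (2.3), and operators obeying
$$P\Omega=\Omega P=\delta\Omega.\tag{2.5}$$
Under this bijection, (2.2) is equivalent to
$$[\Omega_{12}+\Omega_{13},\Omega_{23}]=0.\tag{2.6}$$

*Proof.* By (2.3), both products are determined by the form $\omega(x,y,z,w)=\langle xyz|w\rangle$. Condition (2.1) says that $\omega$ is $\delta$-symmetric in $x,z$ and in $y,w$. This is (2.5).

Let $Dz=uvz$, so that $D^tw=\delta\,vuw$. For either product, (2.2) becomes
$$\omega(Dx,y,z,w)+\omega(x,y,Dz,w)=\omega(x,D^ty,z,w)+\omega(x,y,z,D^tw).$$
This means $[D\otimes1+1\otimes D,\Omega]=0$. The operators $D$ are the matrix elements of $\Omega$ in its first factor, so this is (2.6). ∎

*Definition 2.2.* Let $\sigma_1,\sigma_2$ belong to a unital associative algebra $\mathcal A$ of any dimension, and suppose that
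$$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2.\tag{2.7}$$
Put
$$N=1+\sigma_1+\sigma_2+\sigma_1\sigma_2+\sigma_2\sigma_1+\sigma_1\sigma_2\sigma_1,\qquad M=\sigma_1(1+\sigma_2)-\sigma_2(1+\sigma_1).$$
The *quantum Jordan identity* is the relation
$$NM=0.\tag{2.8}$$

## 3. A CRITERION FOR YANG-BAXTERIZATION

For $\sigma_1,\sigma_2\in\mathcal A$ define
$$S_i(\lambda)=(\sigma_i-\lambda)(1-\lambda\sigma_i)^{-1}\in\mathcal A[[\lambda]].$$

*Proposition 3.1.* The equation
$$S_1(\lambda)S_2(\lambda\mu)S_1(\mu)=S_2(\mu)S_1(\lambda\mu)S_2(\lambda)\tag{3.1}$$
holds if and only if (2.7) and (2.8) hold.

*Proof.* Setting $\lambda=\mu=0$ in (3.1) gives (2.7), which we assume from now on. Let $Y$ be the left side of (3.1) minus the right side.

**Step 1: a formula for $Y$.** For commuting variables $a,b,c$ put
$$A_1(a,b,c)=(a-b\sigma_1)\big(ab-(a+b)c\,\sigma_2+c^2\sigma_2\sigma_1\big),$$
$$A_2(a,b,c)=(b-c\sigma_2)\big(a^2-a(b+c)\sigma_1+bc\,\sigma_1\sigma_2\big).$$
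On expansion, using (2.7), both contain
$$a^2b-ab^2\sigma_1-a^2c\,\sigma_2+b^2c\,\sigma_1\sigma_2+ac^2\sigma_2\sigma_1-bc^2\sigma_1\sigma_2\sigma_1.$$
The remaining terms are $abc(\sigma_1\sigma_2-\sigma_2)$ and $abc(\sigma_2\sigma_1-\sigma_1)$ respectively. Hence
$$A_1-A_2=abc\,M.\tag{3.2}$$
The second factor of $A_1$ is symmetric in $a,b$, and that of $A_2$ is symmetric in $b,c$. Therefore
$$\begin{aligned}S_1(t)A_1(a,b,c)&=-A_1(b,a,c)&&\text{if } b=ta,\\ S_2(t)A_2(a,b,c)&=-A_2(a,c,b)&&\text{if } c=tb.\end{aligned}\tag{3.3}$$

Now take $(a,b,c)=(1,\mu,\lambda\mu)$. Write $e=abc=\lambda\mu^2$, $A=A_1(a,b,c)$, and
$$H_1(s,t)=1+S_1(s)+S_1(s)S_2(t),\qquad H_2(s,t)=1+S_2(s)+S_2(s)S_1(t).$$
Using (3.2) and (3.3) alternately, we find
$$\begin{aligned}
S_1(\mu)A&=-A_2(b,a,c)-eM,\\
S_2(\lambda\mu)S_1(\mu)A&=A_1(b,c,a)-e\,[1+S_2(\lambda\mu)]M,\\
S_1(\lambda)S_2(\lambda\mu)S_1(\mu)A&=-A_2(c,b,a)-e\,H_1(\lambda,\lambda\mu)M,
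\end{aligned}$$
and in the same way
$$\begin{aligned}
S_2(\lambda)A&=-A_1(a,c,b)+e\,[1+S_2(\lambda)]M,\\
S_1(\lambda\mu)S_2(\lambda)A&=A_2(c,a,b)+e\,H_1(\lambda\mu,\lambda)M,\\
S_2(\mu)S_1(\lambda\mu)S_2(\lambda)A&=-A_2(c,b,a)+e\,S_2(\mu)H_1(\lambda\mu,\lambda)M.
\end{aligned}$$
We have $A=\mu U$, where
$$U=(1-\mu\sigma_1)\big(1-\lambda(1+\mu)\sigma_2+\lambda^2\mu\,\sigma_2\sigma_1\big)$$
is an invertible power series. Subtracting the last lines of the two computations gives
$$YU=-\lambda\mu F,\qquad F:=\big[H_1(\lambda,\lambda\mu)+S_2(\mu)H_1(\lambda\mu,\lambda)\big]M.\tag{3.4}$$
The definitions also give
$$F+YM=\big[H_2(\mu,\lambda\mu)+S_1(\lambda)H_2(\lambda\mu,\mu)\big]M.\tag{3.5}$$
The constant term of $F$ is $NM$. Thus (3.1) implies (2.8). For the converse it suffices to show that a nonzero $F$ has a nonzero constant term.

**Step 2: the lowest term of $F$.** Suppose $F\ne0$, and let $\lambda^m\mu^n$ be a monomial of least total degree with nonzero coefficient in $F$.

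Let $p(\mu)$ be the coefficient of $\lambda^m$ in $H_1(\lambda,\lambda\mu)M$. It is a polynomial of degree at most $m$. The coefficient of $\lambda^m$ in $F$ is
$$F_m(\mu)=p(\mu)+S_2(\mu)\,\mu^mp(1/\mu).$$
With $q(\mu)=(1-\mu\sigma_2)p(\mu)$ we obtain
$$(1-\mu\sigma_2)F_m(\mu)=q(\mu)-\mu^{m+1}q(1/\mu).$$
On the right, the coefficients of $\mu^j$ and $\mu^{m+1-j}$ are opposite. On the left, the lowest power present is $\mu^n$. So $n<m+1-n$, that is, $2n\le m$.

By (3.4), every term of $Y$ has total degree at least $m+n+2$. Hence $\lambda^m\mu^n$ is also a monomial of least total degree in $F+YM$. The right side of (3.5) has the same form as $F$, with $\lambda\leftrightarrow\mu$ and $1\leftrightarrow2$ in the bracket. The same argument therefore gives $2m\le n$. It follows that $m=n=0$. ∎

*Comment.* No polynomial equation for $\sigma_i$ has been used, nor its invertibility. The $A_i$ are noncommutative versions of the familiar Bethe factor $\prod_{i<j}(x_i-qx_j)$. Step 2 imitates the dominant weight argument for Weyl's denominator formula.

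We now show that (2.8) is automatic for deformations which preserve the eigenvalue $-1$.

*Proposition 3.2.* Let $\sigma_1,\sigma_2\in\mathrm{End}(W)[[h]]$ obey (2.7) and reduce modulo $h$ to involutions $\pi_1,\pi_2$. Suppose that $\Lambda_i=\ker(1+\sigma_i)\subset W[[h]]$ reduces onto $\ker(1+\pi_i)$ for $i=1,2$. Then (2.8), and hence (3.1), holds.

*Proof.* Put $K=\Lambda_1+\Lambda_2$. Since
$$N=(1+\sigma_2+\sigma_1\sigma_2)(1+\sigma_1)=(1+\sigma_1+\sigma_2\sigma_1)(1+\sigma_2),$$
we have $NK=0$. It is enough to show that the image of $M$ lies in $K$.

The operator $\sigma_1(1+\sigma_2)$ kills $\Lambda_2$. It sends $\xi\in\Lambda_1$ to $-\xi+\sigma_1\sigma_2\xi$, and $\sigma_1\sigma_2\xi\in\Lambda_2$ by (2.7). So it preserves $K$. By symmetry so does $\sigma_2(1+\sigma_1)$, and therefore so does $M$.

The element $\Gamma=\sigma_1\sigma_2\sigma_1$ obeys $\Gamma\sigma_1=\sigma_2\Gamma$ and $\Gamma\sigma_2=\sigma_1\Gamma$. Hence it preserves $K$, and $\Gamma M=-M\Gamma$.

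Both operators thus act on $Q=W[[h]]/K$. By hypothesis,
$$Q/hQ=W/\big(\ker(1+\pi_1)+\ker(1+\pi_2)\big).$$
Since $\pi_iw-w\in\ker(1+\pi_i)$ for all $w$, we get $(1-\Gamma)Q\subset hQ$. Now
$$2M=(1-\Gamma)M+M(1-\Gamma),$$
so $MQ\subset h^kQ$ implies $MQ\subset h^{k+1}Q$. As $Q$ is a finitely generated $\mathbf C[[h]]$-module, $\bigcap_kh^kQ=0$. Thus $MQ=0$. ∎

## 4. CONSEQUENCES FOR JORDAN STRUCTURES

We can now prove the main result.

*Proposition 4.1.* Consider products obeying (2.1) and (2.3), with operator $\Omega$. Then
$$R(\theta)=(\theta+\Omega)(\theta-\Omega)^{-1}\tag{4.1}$$
satisfies the QYBE
$$R_{12}(\theta)R_{13}(\theta+\theta')R_{23}(\theta')=R_{23}(\theta')R_{13}(\theta+\theta')R_{12}(\theta)\tag{4.2}$$
if and only if the Jordan identity (2.2) holds. Moreover $R(\theta)R(-\theta)=1$.

*Proof.* The last assertion is clear. Assume (4.2) and replace $\theta,\theta'$ by $\theta/\epsilon,\theta'/\epsilon$. The terms of order $\epsilon^2$ give
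$$\frac{[\Omega_{12},\Omega_{13}]}{\theta(\theta+\theta')}+\frac{[\Omega_{12},\Omega_{23}]}{\theta\theta'}+\frac{[\Omega_{13},\Omega_{23}]}{(\theta+\theta')\theta'}=0.$$
The residue at $\theta'=0$ yields (2.6), hence (2.2).

For the converse we use Drinfeld's associator [17], in the following form. *If $\Omega$ commutes with $P$ and obeys (2.6), there is $\Phi\in\mathrm{End}(V^{\otimes3})[[h]]$, with $\Phi\equiv1 \bmod h$, such that $P_{12}e^{h\Omega_{12}}$ and $\Phi^{-1}P_{23}e^{h\Omega_{23}}\Phi$ obey the braid relation.*

Put $\pi_1=\delta P_{12}$, $\pi_2=\delta P_{23}$, and
$$\sigma_1=\pi_1e^{h\Omega_{12}},\qquad\sigma_2=\Phi^{-1}\pi_2e^{h\Omega_{23}}\Phi.$$
By (2.5), $\Omega_{i,i+1}$ vanishes on $\ker(1+\pi_i)$. So $\Lambda_1\supset\ker(1+\pi_1)$ and $\Lambda_2\supset\Phi^{-1}\ker(1+\pi_2)$, and Proposition 3.2 gives (3.1).

This is an identity of rational functions of $\lambda,\mu$ over the field $\mathbf C((h))$. We evaluate it at $\lambda=e^{-h\theta}$, $\mu=e^{-h\theta'}$, where none of $\theta,\theta',\theta+\theta'$ is an eigenvalue of $\Omega$. On $\ker(1+\pi_1)$ we have $S_1(e^{-h\theta})=-1$. On $\ker(1-\pi_1)$ we have
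$$S_1(e^{-h\theta})=\frac{e^{h\Omega_{12}}-e^{-h\theta}}{1-e^{h(\Omega_{12}-\theta)}}=\frac{\theta+\Omega_{12}}{\theta-\Omega_{12}}+O(h).$$
Thus $S_1(e^{-h\theta})=\pi_1R_{12}(\theta)+O(h)$. Since $\Phi\equiv1$, likewise $S_2(e^{-h\theta})=\pi_2R_{23}(\theta)+O(h)$. Set $h=0$ in (3.1) and move the permutations to the left. The result is (4.2). ∎

*Remark 4.1.* For $\delta=1$, Okubo's hypothesis (iii) reads $\Omega^2=a(1+P)+b\,\Omega$. In that case (4.1) is proportional to
$$\Omega+\frac{\theta-b}{2}+\frac a\theta\,P.$$
This is the solution of [1, Proposition 4.1] with $k=1/2$, $b=-2\gamma$, $a=2\beta$. So hypothesis (iv) is superfluous for that solution, and (iii) serves only to make (4.1) linear in $\Omega$.

*Remark 4.2.* Hypothesis (iii) is a real restriction. Take a metric Jordan pair with $\Omega^2\ne0$, for instance the exceptional one of dimension 27. Tensor it with $\mathbf C[t]/(t^2)$, and take the coefficient of $t$ as the new pairing. The new operator is $\Omega'=\Omega\otimes C$, where $C$ is multiplication by $t\otimes1+1\otimes t$. Then $\Omega'^2\neq0=\Omega'^3$, so (iii) fails. Proposition 4.1 gives the solution $1+2\Omega'/\theta+2\Omega'^2/\theta^2$.

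We turn to the quantization problem raised in [1].

*Definition 4.1.* A *quantum $\delta$-Jordan pair* on $V$ is an operator $\sigma\in\mathrm{End}(V\otimes V)[[h]]$, with $\sigma\equiv\delta P \bmod h$, such that

- (Q1) $\sigma_1=\sigma\otimes1$ and $\sigma_2=1\otimes\sigma$ obey (2.7);
- (Q2) $\ker(1+\sigma)$ reduces modulo $h$ onto $\ker(1+\delta P)$.

It is a *quantization* of the operator $\Omega$ defined by $\sigma^2=1+2h\Omega+O(h^2)$.

*Remark 4.3.* In the 3-graded Lie algebra of a Jordan pair, $V^+$ is abelian, so its enveloping algebra is $S(V)$. Condition (Q2) is the quantum form of this fact.

Indeed, let $d_n=\dim S^nV$ for $\delta=1$, and $d_n=\dim\Lambda^nV$ for $\delta=-1$. Over $\mathbf C((h))$, the degree $n$ part of the Nichols algebra of $\sigma$ has dimension equal to the rank of the braided symmetrizer. This is at least $d_n$, the rank at $h=0$. By (Q2), the quadratic algebra with relations $\ker(1+\sigma)$ has dimension at most $d_n$ in degree $n$, and it maps onto the Nichols algebra. So the two coincide and have the classical size. For simple Jordan pairs such flat deformations are known (see [18,19]).

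*Proposition 4.2.*

(a) If $\sigma$ is a quantum $\delta$-Jordan pair, then $\Omega$ defines a metric $\delta$-Jordan pair. Moreover $\sigma$ obeys the quantum Jordan identity, and $S(\lambda)=(\sigma-\lambda)(1-\lambda\sigma)^{-1}$ solves (3.1), with $S(\lambda)S(1/\lambda)=1$.

(b) A metric $\delta$-Jordan pair has a quantization if and only if $2\Omega=r+PrP$ for some $r\in\mathrm{End}(V\otimes V)$ with
$$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0.\tag{4.3}$$

*Proof.* Write $\sigma=\delta P(1+hr+\dots)$. Then $2\Omega=r+PrP$, and (Q1) at order $h^2$ is (4.3). This proves the necessity in (b).

Adding to (4.3) its image under $2\leftrightarrow3$ gives $[r_{12}+r_{13},\Omega_{23}]=0$. The same holds for $PrP$, which also solves (4.3). Hence (2.6) holds.

By (Q2), each $\xi\in\ker(1+\delta P)$ lifts to a vector fixed by $\sigma^2$, so $\Omega\xi=0$. As $\Omega$ commutes with $P$, this is (2.5). Lemma 2.1 and Proposition 3.2 now give (a).

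For the sufficiency in (b) we use a theorem of Etingof and Kazhdan [20, §§3 and 5]. *If $r$ solves (4.3), there is $J\in\mathrm{End}(V\otimes V)[[h]]$, with $J\equiv1\bmod h$, such that $J_{21}^{-1}e^{h(r+r_{21})/2}J$ solves the QYBE without spectral parameter.* Consequently
$$\sigma=J^{-1}\,\delta Pe^{h\Omega}\,J\tag{4.4}$$
obeys (Q1), and $\sigma^2=1+2h\Omega+O(h^2)$. For $\xi\in\ker(1+\delta P)$ we have $\sigma J^{-1}\xi=-J^{-1}\xi$, which is (Q2). ∎

*Proposition 4.3.* Every metric $\delta$-Jordan pair with reductive $\mathfrak d$ has a quantization; this includes all semisimple Jordan pairs. Every $\delta$-Jordan pair, metric or not, is a subpair of a metric pair of twice the total dimension which has a quantization.

*Proof.* In the first case $\Omega$ is a symmetric invariant element of $\mathfrak d\otimes\mathfrak d$. It is therefore a combination of the Casimir tensors of the simple ideals, plus a central term. Replacing each Casimir tensor by the standard $r$-matrix having it as symmetric part gives the required $r$.

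For the second assertion we use a cotangent extension, as in [21]. Let $E=(V^-)^*$ and $\tilde V=V^+\oplus E$, a $\mathfrak d$-module. Let $\phi\in\mathfrak d^*$ act on $\tilde V$ by
$$\phi\cdot x=\phi\big(d(x,\cdot)\big)\in E\quad(x\in V^+),\qquad\phi\cdot E=0.$$
These operators commute with each other and depend equivariantly on $\phi$. With dual bases of $\mathfrak d^*$ and $\mathfrak d$, put $\rho=\sum_\alpha\phi^\alpha\otimes d_\alpha$. Then $[\rho_{12},\rho_{13}]=0$ by commutativity, and $[\rho_{12}+\rho_{13},\rho_{23}]=0$ by $\mathfrak d$-invariance. So $r=2\rho$ solves (4.3). As in the preceding proof, $\tilde\Omega=\rho+P\rho P$ obeys (2.6).

The operator $\rho$ kills $E\otimes\tilde V$. For $x,z\in V^+$ and $f\in E$,
$$\rho(x\otimes z)=\big(y\mapsto xyz\big)\in E\otimes V^+,\qquad\rho(x\otimes f)=\big((y,w)\mapsto\delta f(yxw)\big)\in E\otimes E.$$
By (2.1), $\rho P=\delta\rho$ on $V^+\otimes V^+$ and $P\rho=\delta\rho$ on $V^+\otimes E$. Hence $\tilde\Omega$ obeys (2.5), and it defines a metric pair $(\tilde V,\tilde V^*)$ to which Proposition 4.2(b) applies. The same formulas show that its products restrict to the given ones on $V^+\subset\tilde V$ and $V^-\subset\tilde V^*$. ∎

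*Remark 4.4.* Apply the construction of Remark 4.2 to a semisimple pair. Since $C_{12}C_{13}=C_{12}C_{23}=C_{13}C_{23}$, the operator $r\otimes C$ solves (4.3), so the resulting pair has a quantization (4.4). Its minimal polynomial is $(X+1)(X-1)^3$. Its trigonometric $R$-matrix therefore comes from neither the Hecke nor the Birman-Murakami-Wenzl Baxterization.

We end with the quantum version of Svinolupov's correspondence. Consider $n$ bosons ($\delta=1$) or fermions ($\delta=-1$) on a line, with internal space $V$ and Hamiltonian
$$\mathcal H=-\sum_j\partial_j^2+2\sum_{i<j}\Omega_{ij}\,\delta_0(x_i-x_j).\tag{4.5}$$
Here $\delta_0$ is the Dirac distribution and $\Omega$ is any operator commuting with $P$. At $x_i=x_j$ the wave function is fixed by $\delta P_{ij}$, so we may assume (2.5) without loss of generality.

We say that the *Bethe Ansatz is consistent* if, for all $n$, generic $k_1,\dots,k_n$ and every $\xi\in V^{\otimes n}$, there is an eigenfunction given in the region $x_1<\dots<x_n$ by
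$$\psi=\sum_{w\in\mathfrak S_n}\xi_w\exp\Big(i\sum_jk_{w(j)}x_j\Big),\qquad\xi_{\mathrm{id}}=\xi.$$

*Proposition 4.4.* The Bethe Ansatz for (4.5) is consistent if and only if $\Omega$ defines a $\delta$-Jordan pair. If in addition $V$ is a Hilbert space and $\Omega$ is Hermitian, the gas splits into mutually non-interacting gases, each of which is free or is given by a simple pair.

*Proof.* Put $\pi_j=\delta P_{j,j+1}$. Continuity of $\psi$ and the jump of its derivative at $x_j=x_{j+1}$ give the boundary conditions
$$(1-\pi_j)\psi=0,\qquad\tfrac12(1+\pi_j)(\partial_{j+1}-\partial_j)\psi=\Omega_{j,j+1}\psi.$$
Let $w'=w\circ(j,j+1)$ and $\theta=i(k_{w(j)}-k_{w(j+1)})$. For generic momenta the conditions read
$$(1-\pi_j)(\xi_{w'}+\xi_w)=0,\qquad\tfrac12(1+\pi_j)\,\theta\,(\xi_{w'}-\xi_w)=\Omega_{j,j+1}(\xi_{w'}+\xi_w).$$
Equivalently, $\xi_{w'}=\pi_jR_{j,j+1}(\theta)\,\xi_w$.

As in Yang's argument [6], these equations are solvable for every $\xi$ exactly when they respect the Coxeter relations of $\mathfrak S_n$. The quadratic and commutation relations are automatic, and the braid relation is (4.2). The first claim follows from Proposition 4.1.

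If $\Omega$ is Hermitian, $\mathfrak d\subset\mathrm{End}(V)$ is closed under adjoints. So $V$ is an orthogonal sum of irreducible $\mathfrak d$-modules $V_\alpha$. The operator $\Omega\in\mathfrak d\otimes\mathfrak d$ preserves $V_\alpha\otimes V_\beta$, and its image is $\delta$-symmetric. It therefore vanishes there when $\alpha\ne\beta$.

The two components of an ideal of $(V_\alpha,V_\alpha^*)$ are $\mathfrak d$-submodules. If the products are nonzero and one component is the whole space, the other is nonzero, hence also the whole space. So each such pair is simple or has zero products. ∎

*Remark 4.5.* By the classification in [4], the interacting blocks for bosons are the rectangular, symmetric and antisymmetric matrices, the spin factors, and the exceptional pairs of dimensions 16 and 27. By Schur's lemma each block has one coupling constant. These are the quantum versions of the Fordy-Kulish models [22], several of which have been solved (see [23,24]). Proposition 4.4 shows that there are no others. The two-body operator for a general coupling appears in [25]. Note that commutation of the coupling with $P$ does not by itself ensure consistency.

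*Comments.* Two questions remain open here. We do not know whether every metric pair satisfies the condition of Proposition 4.2(b) without being enlarged. We have also quantized only the braiding and the algebra $S(V^+)$, and have not constructed from them a Hopf algebra deforming the whole 3-graded Lie algebra. Propositions 3.1, 4.1 and 4.4 depend on neither point.

## REFERENCES

1. Iordanescu, R., Truini, P.: *Quantum groups and Jordan structures*, hep-th/9406099 (1994)
2. Okubo, S.: University of Rochester Report UR-1334 (1993), as reported in [1]
3. Svinolupov, S.I.: Commun. Math. Phys. **143** (1992), 559
4. Loos, O.: *Jordan Pairs*, Lecture Notes in Math. **460**, Springer, Berlin, 1975
5. Iordanescu, R.: *Jordan structures in mathematics and physics*, arXiv:1106.4415 (2011)
6. Yang, C.N.: Phys. Rev. Lett. **19** (1967), 1312
7. Zamolodchikov, A.B., Zamolodchikov, Al.B.: Ann. Phys. **120** (1979), 253
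8. Ogievetsky, E., Wiegmann, P.: Phys. Lett. **168B** (1986), 360
9. Isaev, A.P., Krivonos, S.O.: arXiv:2102.08258 (2021)
10. Jones, V.F.R.: Int. J. Mod. Phys. **B4** (1990), 701
11. Isaev, A.P., Ogievetsky, O.V.: Nucl. Phys. **B760** (2007), 167
12. Crampé, N., Frappat, L., Ragoucy, E., Vanicat, M.: arXiv:1509.05516 and arXiv:1509.07589 (2015)
13. Crampé, N., Ragoucy, E., Vanicat, M.: *Back to baxterisation*, arXiv:1708.02754 (2017)
14. Sanatani, M., Shiraishi, N., Ishii, F.: arXiv:2607.29660 (2026)
15. Faulkner, J.R., Ferrar, J.C.: Commun. Algebra **8** (1980), 993
16. Faulkner, J.R.: J. Algebra **26** (1973), 1
17. Drinfeld, V.G.: Leningrad Math. J. **1** (1990), 1419; **2** (1991), 829
18. Berenstein, A., Zwicknagl, S.: *Braided symmetric and exterior algebras*, math/0504155 (2005)
19. Tucker-Simmons, M.: arXiv:1308.4185 (2013)
20. Etingof, P., Kazhdan, D.: Selecta Math. **2** (1996), 1
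21. Bordemann, M.: Acta Math. Univ. Comenianae **66** (1997), 151
22. Fordy, A.P., Kulish, P.P.: Commun. Math. Phys. **89** (1983), 427
23. Kulish, P.P., Sklyanin, E.K.: Phys. Lett. **84A** (1981), 349
24. Köper, H., Gasenzer, T.: arXiv:2604.27885 (2026)
25. Albeverio, S., Fei, S.M., Kurasov, P.: quant-ph/0004007 (2000)
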